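# Agreement Implies Accuracy via Overlapping Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frongillo, Neyman, and Waggoner proved that two Bayesian experts who approximately agree are approximately accurate, provided that their signals satisfy *rectangle substitutes*. Their proof divides the range of possible beliefs into intervals, and most of its effort goes into finding boundaries that rarely separate the experts. We show that this search is unnecessary if the intervals are allowed to overlap. The resulting proof takes a few lines for squared distance and about a page for general Bregman divergences. It also gives stronger bounds: $\epsilon$-agreement implies $O(\sqrt\epsilon)$-accuracy for squared distance and $O(\sqrt{\epsilon\log(1/\epsilon)})$-accuracy for KL divergence. Both rates are optimal.

## 1. Introduction

Alice, a meteorologist, and Bob, an agronomist, want to forecast next year's wheat harvest. They share a prior but have seen different data. They trade messages until their forecasts nearly coincide. Should they trust the number they have arrived at?

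Aumann [Aum76] showed that Bayesians whose posteriors are common knowledge must agree, and Aaronson [Aar05] showed that a short conversation suffices for approximate agreement. Neither result says that the consensus is any good. If Alice and Bob hold independent fair bits and want to know the parity, they agree on $\frac12$ without speaking, although together they know the answer.

Frongillo, Neyman, and Waggoner [FNW21] identified a diminishing-returns condition, *rectangle substitutes*, that excludes such examples. Under this condition, every protocol that brings Alice and Bob close to each other also brings them close to the forecast they would make with their data pooled. We give a simpler proof of this theorem, both for squared distance and in its general form for Bregman divergences.

### 1.1 Overview of approach and results

The substitutes condition has the following consequence: if Bob is told that Alice's expectation lies in a given short interval, his updated expectation is close to the truth. Agreement suggests that he could have guessed such an interval on his own.

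In [FNW21], the intervals form a partition of $[0,1]$. Near a boundary, even a tiny disagreement can make Bob's guess wrong, so the boundaries must be adapted to the joint distribution of the two expectations. For general divergences this takes several pages.

We instead fix the cells in advance and let Bob guess a *window*: his own cell together with its two neighbors. He is wrong only if an entire cell lies between him and Alice, which is unlikely by Markov's inequality. The windows overlap, but no point lies in more than three of them, so the overlap costs only a factor of three.

Section 3 uses this idea to show that **for squared distance, $\epsilon$-agreement implies $11\sqrt\epsilon$-accuracy**. The bound in [FNW21] is $10\epsilon^{1/3}$. Section 4 shows that **the same argument proves the general Bregman theorem of [FNW21]**, with smaller constants and a better exponent. An example with one-bit signals then shows that **our rates for squared distance and KL divergence are optimal**.

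### 1.2 Related Work

The closest work is [FNW21], which is also presented in [Ney24, Chapter 8]. We know of no other proof of its agreement-implies-accuracy theorems. We take from it the model and the idea of applying substitutes to the set of signals for which Alice's expectation lies in an interval. In Section 4 we also take from it Proposition 4.2, the greedy subdivision of $[0,1]$, and the idea of charging a rare event to the modulus of continuity of $G$. Everything we need from it is proved below.

Overlapping windows replace the selection of boundaries: Claim 3.3, step (2) of Algorithm C.3, Lemma C.4, and Claims C.5 and C.6 of [FNW21]. Overlapping or shifted grids are themselves a standard way to avoid boundary effects; see for example Hochbaum and Maass [HM85].

Kong and Schoenebeck [KS23] give a short information-theoretic proof that consensus aggregates conditionally independent signals. Their notion of consensus compares each expert with an outside observer of the transcript. Accuracy follows quickly from such a premise under rectangle substitutes too [FNW21, Proposition D.2]. The difficulty in our setting is that Alice and Bob are compared only with each other.

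Collina et al. [CGG+25] obtain aggregation guarantees from swap regret under a weak-learning condition. Bedaywi et al. [BEHR26] design efficient protocols whenever a short, useful protocol exists. These positive results concern particular kinds of protocols, whereas the theorems here apply to any protocol that ends in agreement.

## 2. Preliminaries

### 2.1 Information Structures

An *information structure* is a probability space carrying Alice's signal $\sigma\in\mathcal S$, Bob's signal $\tau\in\mathcal T$, and a quantity $Y\in[0,1]$. We write
$$\mu_{\sigma\tau}=\mathbb E[Y\mid\sigma,\tau],\qquad \mu_\sigma=\mathbb E[Y\mid\sigma],\qquad \mu_\tau=\mathbb E[Y\mid\tau],$$
and call $\mu_{\sigma\tau}$ the *truth*. For measurable $S\subseteq\mathcal S$ and $T\subseteq\mathcal T$, we write
$$\mu_{S\tau}=\mathbb E[Y\mid\sigma\in S,\tau],\qquad \mu_{\sigma T}=\mathbb E[Y\mid\sigma,\tau\in T],\qquad \mu_{ST}=\mathbb E[Y\mid\sigma\in S,\tau\in T],$$
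and $\mu_S=\mu_{S\mathcal T}$. Conditioning on the *rectangle* $S\times T$ is abbreviated $\mathbb E[\,\cdot\mid S,T]$.

For fixed $S$, note that $\mu_{S\tau}\in[0,1]$ is a function of $\tau$ alone. Bob can compute it whether or not $\sigma$ actually lies in $S$. We set it to $\frac12$ when $\mathbb P[\sigma\in S\mid\tau]=0$.

### 2.2 Agreement Protocols

In a *communication protocol*, the experts alternate messages, each determined by the sender's signal and the earlier messages. The signal pairs that produce a given transcript form a rectangle $S\times T$. When the protocol ends, Alice's expectation is $a=\mu_{\sigma T}$ and Bob's is $b=\mu_{S\tau}$, where $S\times T$ is the rectangle of the realized transcript.

**Definition 2.1.** Alice and Bob *$\epsilon$-agree* if $\frac14\mathbb E[(a-b)^2]\le\epsilon$.

### 2.3 Accuracy and Informational Substitutes

**Definition 2.2.** Alice is *$\epsilon$-accurate* if $\mathbb E[(\mu_{\sigma\tau}-a)^2]\le\epsilon$, and Bob is if $\mathbb E[(\mu_{\sigma\tau}-b)^2]\le\epsilon$.

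**Definition 2.3** ([FNW21])**.** An information structure satisfies *rectangle substitutes* if, for every rectangle $S\times T$,
$$\mathbb E\big[(Y-\mu_{S\tau})^2-(Y-\mu_{\sigma\tau})^2\mid S,T\big]\le\mathbb E\big[(Y-\mu_{ST})^2-(Y-\mu_{\sigma T})^2\mid S,T\big].$$

Conditional expectation is an orthogonal projection, so this inequality is equivalent to
$$\mathbb E[(\mu_{\sigma\tau}-\mu_{S\tau})^2\mid S,T]\le\mathbb E[(\mu_{\sigma T}-\mu_{ST})^2\mid S,T].\tag{1}$$

**Remark 2.4.** Rearranging Definition 2.3 shows that it is symmetric in Alice and Bob, so we only need to prove that Bob is accurate. The condition also survives conditioning on a rectangle, since a sub-rectangle of a rectangle is a rectangle. Thus conditioning on a transcript gives an information structure that satisfies rectangle substitutes, has the same truth, and has $a$ and $b$ as its *initial* expectations.

Like [FNW21], we condition freely on transcripts. If there are uncountably many, this means passing to regular conditional distributions, to which the hypothesis is understood to apply.

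## 3. Results for Squared Distance

### 3.1 Agreement Implies Accuracy

**Theorem 3.1.** *Suppose that an information structure satisfies rectangle substitutes. If Alice and Bob $\epsilon$-agree at the end of a communication protocol, then both are $11\sqrt\epsilon$-accurate.*

Squared error never exceeds $1$, and $\min(1,11\sqrt\epsilon)\le(11\sqrt\epsilon)^{2/3}\le5\epsilon^{1/3}$. So this implies the bound $10\epsilon^{1/3}$ of [FNW21, Theorem 3.1] for every $\epsilon$.

The theorem reduces to a statement with no communication.

**Lemma 3.2.** *Under rectangle substitutes, for every $w>0$,*
$$\mathbb E[(\mu_{\sigma\tau}-\mu_\tau)^2]\le\frac{\mathbb E[(\mu_\sigma-\mu_\tau)^2]}{w^2}+\frac{27}{4}w^2.$$

*Proof of Theorem 3.1.* Apply the lemma conditionally on the transcript (Remark 2.4) and average. Bob's error is at most $4\epsilon/w^2+27w^2/4$ for every $w>0$. The infimum over $w$ is $\sqrt{108\,\epsilon}\le11\sqrt\epsilon$. ∎

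*Proof of Lemma 3.2.* For $k\in\mathbb Z$, define
$$I_k=[kw,(k+1)w),\qquad J_k=I_{k-1}\cup I_k\cup I_{k+1},\qquad S_k=\{\sigma:\mu_\sigma\in J_k\}.$$
Let $\ell$ be the index with $\mu_\tau\in I_\ell$. Then $\mu_{S_\ell\tau}$ is a function of $\tau$. Among all functions of $\tau$, the best predictor of $\mu_{\sigma\tau}$ is $\mu_\tau$. Hence
$$\mathbb E[(\mu_{\sigma\tau}-\mu_\tau)^2]\le\mathbb E[(\mu_{\sigma\tau}-\mu_{S_\ell\tau})^2]\le\mathbb P[\sigma\notin S_\ell]+\sum_k\mathbb E\big[(\mu_{\sigma\tau}-\mu_{S_k\tau})^2\,\mathbf 1_{\sigma\in S_k}\big].$$
If $\sigma\notin S_\ell$, then $|\mu_\sigma-\mu_\tau|\ge w$. By Markov's inequality, the first term is at most $\mathbb E[(\mu_\sigma-\mu_\tau)^2]/w^2$.

By (1) for the rectangle $S_k\times\mathcal T$, the $k$-th summand is at most $\mathbb P[\sigma\in S_k]\operatorname{Var}(\mu_\sigma\mid\sigma\in S_k)$. This variance is at most $(3w)^2/4$, because $J_k$ has length $3w$. Finally, $\sum_k\mathbb P[\sigma\in S_k]=3$. ∎

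### 3.2 Approximate Substitutes

For completeness, we also recover the robust version of the theorem. Nothing later depends on it.

**Definition 3.3** ([FNW21])**.** An information structure satisfies *$\delta$-approximate rectangle substitutes* if, for every partition of $\mathcal S\times\mathcal T$ into rectangles,
$$\mathbb E[(\mu_{\sigma\tau}-\mu_{S\tau})^2]\le\mathbb E[(\mu_{\sigma T}-\mu_{ST})^2]+\delta,$$
where $S\times T$ is the part containing $(\sigma,\tau)$.

**Theorem 3.4.** *Under $\delta$-approximate rectangle substitutes, if Alice and Bob $\epsilon$-agree at the end of a protocol, then both are $(2\epsilon^{1/3}+\delta)$-accurate.*

This implies the bound $10\epsilon^{1/3}+\delta$ of [FNW21, Theorem 3.9]. The proof is in Appendix A.

## 4. Results for Other Divergence Measures

### 4.1 Preliminaries on Bregman Divergences

Fix a convex function $G$ that is differentiable on $(0,1)$ and continuous on $[0,1]$. (Continuity at the endpoints is also used in [FNW21], in the construction of its intervals.) The *Bregman* and *Jensen–Bregman divergences* are
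$$D_G(y\,\|\,x)=G(y)-G(x)-(y-x)G'(x),\qquad \mathrm{JB}_G(x,y)=\frac{G(x)+G(y)}2-G\Big(\frac{x+y}2\Big).$$
Both are nonnegative. At the endpoints we use one-sided derivatives and the convention $D_G(x\,\|\,x)=0$. The choice $G(x)=x^2$ gives squared distance, and $G(x)=x\log x+(1-x)\log(1-x)$ gives KL divergence. Logarithms are natural unless marked otherwise.

If $X\in[0,1]$ and $X'=\mathbb E[X\mid\mathcal F]$, then the linear term of $D_G(X\,\|\,X')$ has conditional mean zero, so
$$\mathbb E[D_G(X\,\|\,X')]=\mathbb E[G(X)]-\mathbb E[G(X')].\tag{2}$$

**Definition 4.1** ([FNW21])**.** With respect to $G$:

- Alice and Bob *$\epsilon$-agree* if $\mathbb E[\mathrm{JB}_G(a,b)]\le\epsilon$.
- Bob is *$\epsilon$-accurate* if $\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,b)]\le\epsilon$, and similarly for Alice.
- *Rectangle substitutes* is Definition 2.3 with each $(Y-\mu)^2$ replaced by $D_G(Y\,\|\,\mu)$.

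Remark 2.4 still applies. By (2), the substitutes condition is equivalent to
$$\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,\mu_{S\tau})\mid S,T]\le\mathbb E[D_G(\mu_{\sigma T}\,\|\,\mu_{ST})\mid S,T]\quad\text{for all }S,T.\tag{3}$$

For an interval $I\subseteq[0,1]$ with endpoints $u$ and $v$, write $\mathrm{JB}_G(I)=\mathrm{JB}_G(u,v)$. This plays the role of squared length, as the next two facts show (cf. [FNW21, Proposition C.1]).

**Proposition 4.2.**

1. *If $I'\subseteq I$, then $\mathrm{JB}_G(I')\le\mathrm{JB}_G(I)$.*
2. *If $X$ takes values in $I$, then $\mathbb E[D_G(X\,\|\,\mathbb E X)]\le2\,\mathrm{JB}_G(I)$.*

*Proof.* For $u<v$ we have $\partial_v\mathrm{JB}_G(u,v)=\frac12\big(G'(v)-G'(\frac{u+v}2)\big)\ge0$, and similarly $\partial_u\mathrm{JB}_G(u,v)\le0$. This gives the first fact.

For the second, let $L$ be the chord of $G$ over $I$ and let $x=\mathbb EX$. On $I$, the function $h=L-G$ is nonnegative and concave. Hence
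$$\mathbb E[G(X)]-G(x)\le h(x)\le h(x)+h(u+v-x)\le2h\big(\tfrac{u+v}2\big)=2\,\mathrm{JB}_G(I).\qquad∎$$

### 4.2 Agreement Implies Accuracy for Bregman Divergences

We use the same hypothesis on $G$ as [FNW21].

**Definition 4.3.** For $c\in(0,1]$, the *$c$-approximate triangle inequality* states that $\mathrm{JB}_G(u,x)+\mathrm{JB}_G(x,v)\ge c\,\mathrm{JB}_G(u,v)$ for all $u,x,v\in[0,1]$.

Taking $x=u$ shows that $c>1$ would be impossible unless $G$ is affine.

Let $\tilde G^*$ be the least concave majorant on $[0,1]$ of $\tilde G(x)=\max_{|u-v|\le x}(G(u)-G(v))$, extended to be constant on $[1,\infty)$. It is nonnegative, nondecreasing and concave, and $G(u)-G(v)\le\tilde G^*(|u-v|)$.

Throughout this subsection, $G$ satisfies the $c$-approximate triangle inequality and the information structure satisfies rectangle substitutes with respect to $G$.

**Theorem 4.4.** *If Alice and Bob $\epsilon$-agree at the end of a communication protocol, then for every $\beta>0$ both are*
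$$\Big(\frac{18\beta}{c^2}+\tilde G^*\Big(\frac{2\epsilon}\beta\Big)\Big)\text{-accurate.}$$

As before, it is enough to treat the case with no communication.

**Lemma 4.5.** *Let $\epsilon=\mathbb E[\mathrm{JB}_G(\mu_\sigma,\mu_\tau)]$. For every $\beta>0$,*
$$\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,\mu_\tau)]\le\frac{18\beta}{c^2}+\tilde G^*\Big(\frac{2\epsilon}\beta\Big).$$

*Proof of Theorem 4.4.* Apply the lemma conditionally on the transcript and average, using that $\tilde G^*$ is concave and nondecreasing. ∎

*Proof of Lemma 4.5.* Working from left to right, cut $[0,1]$ into intervals $I_1,\dots,I_N$ with $\mathrm{JB}_G(I_k)=\beta$ for $k<N$ and $\mathrm{JB}_G(I_N)\le\beta$. Each cut exists by the intermediate value theorem, and the process stops because $G$ is uniformly continuous.

With $I_0=I_{N+1}=\emptyset$, define $J_k=I_{k-1}\cup I_k\cup I_{k+1}$ and $S_k=\{\sigma:\mu_\sigma\in J_k\}$ for $1\le k\le N$. Two uses of the approximate triangle inequality give
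$$\mathrm{JB}_G(J_k)\le\frac1c\Big(\beta+\frac{2\beta}c\Big)\le\frac{3\beta}{c^2}.$$

Let $\ell$ be the index with $\mu_\tau\in I_\ell$, and let $A$ be the event $\sigma\in S_\ell$. If $A$ fails, then a whole cell $I_k$ with $1<k<N$ lies between $\mu_\sigma$ and $\mu_\tau$. In that case $\mathrm{JB}_G(\mu_\sigma,\mu_\tau)\ge\beta$ by Proposition 4.2(1). Markov's inequality therefore gives $\mathbb P[A^c]\le\epsilon/\beta$.

Suppose that Bob is told whether $A$ holds, and is also told $\sigma$ if it does not. His expectation becomes
$$Z=\begin{cases}\mu_{S_\ell\tau}&\text{on }A,\\ \mu_{\sigma\tau}&\text{on }A^c.\end{cases}$$
Thus $Z$ is a conditional expectation of $\mu_{\sigma\tau}$, and $\mathbb E[Z\mid\tau]=\mu_\tau$. By (2),
$$\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,\mu_\tau)]=\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,Z)]+\mathbb E[G(Z)-G(\mu_\tau)].$$

*The first term.* The divergence $D_G(\mu_{\sigma\tau}\,\|\,Z)$ vanishes on $A^c$. Using nonnegativity, then (3) for $S_k\times\mathcal T$, then Proposition 4.2(2), we get
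$$\begin{aligned}\mathbb E[D_G(\mu_{\sigma\tau}\,\|\,Z)]&\le\sum_k\mathbb E\big[D_G(\mu_{\sigma\tau}\,\|\,\mu_{S_k\tau})\,\mathbf 1_{\sigma\in S_k}\big]\\&\le\sum_k\mathbb E\big[D_G(\mu_\sigma\,\|\,\mu_{S_k})\,\mathbf 1_{\sigma\in S_k}\big]\le\frac{6\beta}{c^2}\sum_k\mathbb P[\sigma\in S_k]\le\frac{18\beta}{c^2}.\end{aligned}$$

*The second term.* Given $\tau$, the variable $W=Z-\mu_\tau\in[-1,1]$ has mean zero and is constant on $A$. Hence
$$\mathbb E\big[|W|\mathbf 1_A\mid\tau\big]=\big|\mathbb E[W\mathbf 1_A\mid\tau]\big|=\big|\mathbb E[W\mathbf 1_{A^c}\mid\tau]\big|\le\mathbb P[A^c\mid\tau].$$
So $\mathbb E|W|\le2\,\mathbb P[A^c]\le2\epsilon/\beta$. By Jensen's inequality,
$$\mathbb E[G(Z)-G(\mu_\tau)]\le\mathbb E[\tilde G^*(|W|)]\le\tilde G^*(2\epsilon/\beta).\qquad∎$$

The most general theorem of Frongillo, Neyman, and Waggoner follows by rescaling $\beta$.

**Corollary 4.6** ([FNW21, Theorem 4.18])**.** *In the setting of Theorem 4.4, for every $\beta>0$, Alice and Bob are*
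$$\Big(\frac{8\beta}{c^2}+16\,\tilde G^*\big((\epsilon/\beta)^{1/(1-\log_2c)}\big)\Big)\text{-accurate.}$$

*Proof.* Theorem 4.4 with $\beta/3$ in place of $\beta$ gives the bound $6\beta/c^2+\tilde G^*(6\epsilon/\beta)$. By concavity and nonnegativity, $\tilde G^*(6\epsilon/\beta)\le6\,\tilde G^*(\epsilon/\beta)$. The exponent $\gamma=1/(1-\log_2c)$ lies in $(0,1]$. So $\tilde G^*(x)\le\tilde G^*(x^\gamma)$ for $x\le1$, and the two sides are equal for $x\ge1$. ∎

Their Theorem 4.14 is the special case in which $G$ is symmetric about $\frac12$. Optimizing $\beta$ in Theorem 4.4 improves their explicit rates.

**Corollary 4.7.** *In the setting of Theorem 4.4, as $\epsilon\to0$:*

1. *If $G(0)-G(x)$ and $G(1)-G(1-x)$ are at most $Kx^r$ for some $K>0$ and $r\in(0,1]$, then Alice and Bob are $O(\epsilon^{r/(r+1)})$-accurate, with a constant depending on $K$ and $c$.*
2. *For KL divergence, they are $O(\sqrt{\epsilon\log(1/\epsilon)})$-accurate.*

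The corresponding bounds in [FNW21] are $O(\epsilon^{r/(r+1-\log_2c)})$ and $O(\epsilon^{1/3}\log^{2/3}(1/\epsilon))$.

*Proof.* By convexity, $G(u)-G(v)\le\max\{G(0)-G(x),\,G(1)-G(1-x)\}$ whenever $|u-v|=x$. In the first case this gives $\tilde G^*(x)\le Kx^r$, and we take $\beta=\epsilon^{r/(r+1)}$.

In the second case it gives $\tilde G^*(x)\le x\log(e/x)$ on $[0,1]$, and we take $\beta=\sqrt{\epsilon\log(1/\epsilon)}$. Here $\mathrm{JB}_G$ is the Jensen–Shannon divergence, whose square root is a metric [ES03], so Definition 4.3 holds with $c=\frac12$. ∎

### 4.3 Optimality of the Rates

**Proposition 4.8.** *For each of squared distance and KL divergence, there are arbitrarily small $\epsilon>0$ and information structures with one-bit signals that satisfy rectangle substitutes, in which Alice and Bob $\epsilon$-agree without communicating and Bob's error is at least*

- *$\frac12\sqrt\epsilon$ for squared distance;*
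- *$\frac12\sqrt{\epsilon\log(1/\epsilon)}$ for KL divergence.*

The construction is in Appendix B.

## 5. Connections to Markets

Frongillo, Neyman, and Waggoner interpret the history of trades in a market as the transcript of a protocol. On that reading, Theorem 3.1 and Proposition 4.8 determine, up to a constant, how much information two traders with substitutable signals can leave unaggregated at a given level of disagreement. Their question of when strategic traders will follow such a protocol is not addressed here.

Our argument raises a further question for markets with many outcomes. It relies on covering the belief space with windows of small overlap, which is easy on a line. What is the right dependence on the dimension when $Y$ is vector-valued?

## A. Details Omitted From Section 3

Overlapping windows would multiply $\delta$ by three. To keep its coefficient equal to one, we combine the best-predictor step of Lemma 3.2 with random boundaries, as in [FNW21, Claim 3.3].

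*Proof of Theorem 3.4.* The difference of the two expectations in Definition 3.3 equals $\mathbb E[\mu_{\sigma\tau}^2-\mu_{S\tau}^2-\mu_{\sigma T}^2+\mu_{ST}^2]$. This is symmetric in the experts, so we consider only Bob.

Fix $w>0$ and $u\in[0,w)$, and let $I_k=[u+kw,\,u+(k+1)w)$. Split each transcript rectangle $S\times T$ into the rectangles $S_k\times T$, where $S_k=\{\sigma\in S:\mu_{\sigma T}\in I_k\}$. Together these partition $\mathcal S\times\mathcal T$.

Let $j$ and $\ell$ be the indices with $a\in I_j$ and $b\in I_\ell$. Among all functions of $\tau$ and the transcript, $b$ is the best predictor of $\mu_{\sigma\tau}$, and $\mu_{S_\ell\tau}$ is one such function. Hence
$$\mathbb E[(\mu_{\sigma\tau}-b)^2]\le\mathbb P[j\ne\ell]+\mathbb E[(\mu_{\sigma\tau}-\mu_{S_j\tau})^2]\le\mathbb P[j\ne\ell]+\frac{w^2}4+\delta.$$
The last step uses Definition 3.3 and the fact that $\mu_{\sigma T}$ has variance at most $w^2/4$ on each part.

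Averaged over uniform $u$, the probability that $j\ne\ell$ is at most $\mathbb E|a-b|/w\le2\sqrt\epsilon/w$. Take $w=2\epsilon^{1/6}$, or let $w\to0$ if $\epsilon=0$. ∎

## B. Details Omitted From Section 4

*Proof of Proposition 4.8.* Fix a small $p>0$ and a parameter $v\in[0,1]$. Let $\sigma$ be a fair bit, and obtain $\tau$ by flipping it with probability $p$. Set
$$Y=\begin{cases}0&\text{if }\sigma=\tau=0,\\ v&\text{if }\sigma=\tau=1,\\ 1&\text{if }\sigma\ne\tau.\end{cases}$$
Each expert's expectation is $p$ on seeing $0$ and $p+(1-p)v$ on seeing $1$.

If $S$ or $T$ is a singleton, then (3) holds with equality. For the full rectangle, the left side of (3) is Bob's error $\Delta(v)$, and the right side is $R(v)=\mathrm{JB}_G(p,\,p+(1-p)v)$. By (2), both are continuous in $v$.

Given $\tau=0$, Bob's error is $\varphi=pG(1)+(1-p)G(0)-G(p)>0$. So $\Delta(v)\ge\varphi/2$, with equality at $v=1$. Now $R(0)=0<\Delta(0)$. For small $p$ we also have $R(1)=\mathrm{JB}_G(p,1)>\varphi/2=\Delta(1)$, since $\varphi\to0$ as $p\to0$. We can therefore choose $v$ with $\Delta(v)=R(v)=:\Delta$, and the resulting structure satisfies rectangle substitutes.

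The experts' expectations differ only when $\sigma\ne\tau$. So they $\epsilon$-agree with $\epsilon=pR(v)=p\Delta$, which tends to $0$ with $p$. Moreover,
$$\Delta^2=\frac{\epsilon\Delta}p\ge\frac{\epsilon\varphi}{2p}.$$

For squared distance, $\varphi=p(1-p)$, so $\Delta^2\ge\epsilon/4$ when $p\le\frac12$.

For KL divergence, $\varphi\ge p\log(1/p)$. When $p\le e^{-2}$, this gives $\epsilon\ge p\varphi/2\ge p^2$, and hence $\Delta^2\ge\frac\epsilon2\log(1/p)\ge\frac\epsilon4\log(1/\epsilon)$. ∎
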